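\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb A}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Loc}{\mathsf L}
\newcommand{\runs}[2]{\mathsf r_{#1,#2}}
\newcommand{\goesto}[1]{\xrightarrow{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cc}[1]{\textsf{\textup{#1}}}
\newcommand{\decision}[3]{\medskip\noindent\textsc{#1}.\newline
  \textbf{Input:} #2\newline\textbf{Output:} #3\par\medskip}

\title{One-dimensional linear recursive sequences\\ suffice for unambiguous register automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

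\begin{document}
\maketitle

\begin{abstract}
Barloy and Clemente proved that the inclusion $L(A)\subseteq L(B)$ of register automata over equality data, without guessing and with $B$ unambiguous, is decidable in \cc{2-EXPTIME}, and in \cc{EXPTIME} for a fixed number of registers. Both bounds were later lowered by an exponential through the theory of orbit-finite-dimensional vector spaces.
We give a short proof which uses no algebra beyond the Cayley--Hamilton theorem. We count the accepting runs whose data values lie in a finite set. By symmetry, this count satisfies a linear recurrence with constant coefficients whose order does not depend on the set, and this bounds the length of a shortest counterexample. The proof allows guessing. It yields \cc{PTIME} for a fixed number of registers and the optimal bound \cc{PSPACE} in general.

Independently, we reprove the theorem of Barloy and Clemente on zeroness of bidimensional linear recursive sequences, with Cramer's rule in place of skew polynomials.
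\end{abstract}

\section{Introduction}

\subparagraph*{Register automata.}
A \emph{register automaton} \cite{KF94} reads words whose letters carry values from an infinite set $\A$. It can store a bounded number of these values and test them for equality. The \emph{inclusion problem} $L(A)\subseteq L(B)$ is undecidable for this model, and so is its special case, the \emph{universality problem} \cite{NSV04}. It is therefore natural to restrict the automaton $B$.

\subparagraph*{Unambiguity and the counting approach.}
An automaton is \emph{unambiguous} when no word has two accepting runs. Over a finite alphabet, Stearns and Hunt \cite{SH85} decide inclusion of unambiguous automata by comparing, length by length, the numbers of words in $L(A)$ and in $L(A)\cap L(B)$. These numbers count paths in finite graphs. They thus satisfy linear recurrences with constant coefficients, and only a few lengths need to be examined.

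\subparagraph*{Unambiguous register automata.}
For register automata without guessing and $B$ unambiguous, Mottet and Quaas \cite{MQ19} placed inclusion in \cc{2-EXPSPACE}. Barloy and Clemente \cite[Theorem~2]{BC21} improved this to \cc{2-EXPTIME}, and to \cc{EXPTIME} for a fixed number of registers. They count orbits of runs by length and by number of distinct data values. This leads to bidimensional recurrences with polynomial coefficients, which they analyse with Hermite forms of skew polynomial matrices \cite{GK13}. Czerwi\'nski, Mottet, and Quaas \cite{CMQ21} then placed universality in \cc{EXPSPACE}, and in \cc{PSPACE} for a fixed number of registers.

The best bounds known to us are \cc{EXPTIME}, and \cc{PTIME} for a fixed number of registers. They follow from the equivalence algorithm for weighted register automata of Boja\'nczyk, Fijalkow, Klin, and Moerman \cite{BFKM24}, which also handles ordered data and extends to unambiguous automata with guessing. There, words are mapped to vectors of an infinite-dimensional space, and a short counterexample is obtained from the \emph{finite length property}, a bound on all chains of equivariant subspaces. Yang, Boja\'nczyk, and Klin \cite{YBK26} recently simplified the proof of this property in characteristic zero, by passing to finite substructures with boundedly many orbits. The combination of these two papers is the simplest earlier proof that we know.

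\subparagraph*{Our contributions.}
We show that the argument of Stearns and Hunt applies directly. Our main result contains \cite[Theorem~2]{BC21}, with lower complexities and with no restriction on guessing.

\begin{theorem}\label{thm:inclusion}
For register automata $A,B$ over $(\A,=)$ with $B$ unambiguous, the inclusion $L(A)\subseteq L(B)$ and the universality of $B$ are decidable in \cc{PSPACE}, and in \cc{PTIME} when the numbers of registers of $A$ and $B$ are fixed. If $A$ is unambiguous too, these bounds also apply to the equivalence $L(A)=L(B)$.
\end{theorem}

The idea is to confine the data values to a finite set $D$ and to count accepting runs of length $n$ in the resulting finite automaton. This automaton grows with $D$, but configurations that differ by a permutation of $D$ have the same counts. The order of the recurrence in $n$ is therefore at most the number of orbits of configurations, whatever $D$ is.

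The proof needs no bidimensional sequences, no normal form for automata, and no reduction of inclusion to universality. It also needs no finite length property. That property controls the action of individual letters, which break the symmetry. We only apply the sum of all letters, which preserves it, and nothing cancels in this sum since we count counterexamples. A single subspace then matters, that of the invariant functions, and its dimension is just the number of orbits.

Several ingredients are borrowed. The comparison of $A$ with $A\times B$ comes from \cite{SH85}, and counting for register automata from \cite{BC21}. Restricting to finitely many data values is the last step of the algorithm in \cite{BFKM24}. The uniform bound on the number of orbits over finite subsets of $\A$ is the starting point of \cite{YBK26}. Merging symmetric states is known as lumping in the theory of Markov chains \cite{KS60}. Our contribution is to combine them so that the finite length property is bypassed. The \cc{PSPACE} bound is optimal, and we are not aware of an earlier proof of it.

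Barloy and Clemente derive their result from an \cc{EXPTIME} bound for a problem on sequences \cite[Theorem~1]{BC21}. We do not need this bound, but it too has an elementary proof, which gives slightly more.

\begin{theorem}\label{thm:zeroness}
Zeroness of bidimensional linear recursive sequences with coefficients in $\Q[k]$ is decidable in \cc{PSPACE}, and hence in \cc{EXPTIME}.
\end{theorem}

Sections~\ref{sec:sequences} and~\ref{sec:automata} recall the necessary background on sequences and automata. Section~\ref{sec:counting} contains the counting argument, and Section~\ref{sec:complexity} derives Theorem~\ref{thm:inclusion} from it. Section~\ref{sec:conclusions} discusses the lower bound and the scope of the method. Theorem~\ref{thm:zeroness} is proved in Appendix~\ref{app:zeroness}.

\subparagraph*{Notation.}
We fix a countably infinite set $\A$ of \emph{data values} and a symbol $\bot\notin\A$. For $D\subseteq\A$ we write $D_\bot=D\cup\{\bot\}$.

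\section{Linear recursive sequences with constant coefficients}
\label{sec:sequences}

A sequence $f:\N\to\Q$ is \emph{C-recursive of order $\le N$} if $f(n)=u(M^nv)$ for all $n$, where $M$ is a linear map on a $\Q$-vector space of dimension $\le N$, $v$ is a vector, and $u$ is a linear form. The following is classical.

\begin{lemma}\label{lem:crec}
Two C-recursive sequences of orders $\le N_1$ and $\le N_2$ are equal if they agree on all $n<N_1+N_2$.
\end{lemma}

\begin{proof}
By taking a direct sum, their difference has the form $h(n)=u(M^nv)$ in some dimension $N\le N_1+N_2$. By the Cayley--Hamilton theorem, $M^N$ is a linear combination of $M^0,\dots,M^{N-1}$. Hence $h(n+N)$ is a linear combination of $h(n),\dots,h(n+N-1)$, and $h=0$ by induction.
\end{proof}

\section{Unambiguous register automata}
\label{sec:automata}

We use the model of \cite{BC21}. A \emph{register automaton} $A$ has $d$ registers, a finite alphabet $\Sigma$, a nonempty finite set $\Loc$ of \emph{locations}, some of them initial and some final, and finitely many \emph{rules} $p\goesto{\sigma,\varphi}q$. Here $p,q\in\Loc$, $\sigma\in\Sigma$, and the \emph{constraint} $\varphi(x_1,\dots,x_d,y,x_1',\dots,x_d')$ is a Boolean combination of equalities between its variables and $\bot$. The size of $A$ counts its registers, letters, locations, and the symbols of its rules.

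A \emph{configuration} is a pair $(p,\bar a)\in\Loc\times\A_\bot^d$. It is \emph{initial} if $p$ is initial and $\bar a=\bot^d$, and \emph{final} if $p$ is final. For $\sigma\in\Sigma$ and $a\in\A$, there is a \emph{transition} $(p,\bar a)\goesto{\sigma,a}(q,\bar a')$ if $\varphi(\bar a,a,\bar a')$ holds for some rule $p\goesto{\sigma,\varphi}q$. A \emph{run} of length $n$ is a path of $n$ transitions, and its \emph{label} is the word in $(\Sigma\times\A)^n$ that it reads. A run is \emph{accepting} if it leads from an initial to a final configuration, and $L(A)$ is the set of labels of accepting runs. The automaton is \emph{unambiguous} if distinct accepting runs have distinct labels. We allow \emph{guessing}, that is, a register may receive a value which has not been read.

Constraints only test equality. Thus every permutation of $\A$, applied to registers and labels and fixing $\bot$, preserves transitions, initial and final configurations, and $L(A)$.

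\begin{example}\label{ex:automaton}
Take $|\Sigma|=1$, one register $x$, and the rules
\[
p\goesto{x'=\bot}p,\qquad p\goesto{x'=y}q,\qquad q\goesto{x\ne y\,\land\,x'=x}r,
\]
with $p$ initial and $r$ final. This automaton accepts the words that end with two different values. It is unambiguous, since an accepting run must enter $q$ on the penultimate letter.
\end{example}

The \emph{product} $A\times B$ of two automata over $\Sigma$ has the registers of both, taken to be disjoint. Its locations are pairs of locations, and a pair is initial or final when both components are. It has a rule $(p,p')\goesto{\sigma,\varphi\land\psi}(q,q')$ for all rules $p\goesto{\sigma,\varphi}q$ of $A$ and $p'\goesto{\sigma,\psi}q'$ of $B$, the variable $y$ being shared. Its accepting runs are the pairs of accepting runs of $A$ and $B$ with a common label.

\decision{Inclusion problem}
{Register automata $A$ and $B$ over $\Sigma$, with $B$ unambiguous.}
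{Does $L(A)\subseteq L(B)$ hold?}

\noindent
Universality of $B$ is the case where $A$ has one location and no register and accepts every word. Equivalence of unambiguous automata amounts to two inclusions.

\section{Inclusion of unambiguous register automata}
\label{sec:counting}

Let $D\subseteq\A$ be finite. A \emph{$D$-run} is a run all of whose data values, in the label and in the registers, belong to $D$. For an automaton $A$ with $\ell$ locations and $d$ registers, let
\[
\runs AD(n)=\text{the number of accepting $D$-runs of length $n$},
\qquad N_A=\ell\cdot(d+1)!.
\]
The point of the next lemma is that $N_A$ does not depend on $D$.

\begin{lemma}\label{lem:order}
For every finite $D\subseteq\A$, the sequence $\runs AD$ is C-recursive of order $\le N_A$.
\end{lemma}

\begin{proof}
Let $C=\Loc\times D_\bot^d$. Define a linear map $M$ on functions $v:C\to\Q$ by
\begin{equation}\label{eq:M}
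(Mv)(c)=\sum_{c\goesto{\sigma,a}c',\ a\in D,\ c'\in C}v(c'),
\end{equation}
and let $v_F$ be the indicator function of the final configurations. Then $(M^nv_F)(c)$ counts the $D$-runs of length $n$ from $c$ to a final configuration, so
\begin{equation}\label{eq:count}
\runs AD(n)=\sum_{c\text{ initial}}(M^nv_F)(c).
\end{equation}
Let $V$ be the space of functions $v$ with $v(\alpha(c))=v(c)$ for all $c\in C$ and all permutations $\alpha$ of $D$. It contains $v_F$. It is closed under $M$, since $\alpha$ maps the transitions summed in \eqref{eq:M} for $c$ bijectively to those for $\alpha(c)$. Thus \eqref{eq:count} can be computed within $V$.

The dimension of $V$ is the number of orbits of $C$ under permutations of $D$. The orbit of $(p,\bar a)$ is determined by $p$ and by recording, for each register $i$, either that $a_i=\bot$ or the least $j\le i$ with $a_j=a_i$. This leaves $i+1$ choices for register $i$, so $\dim V\le\ell\cdot(d+1)!$.
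\end{proof}

\begin{example}
Continue Example~\ref{ex:automaton} with $|D|=m\ge1$. The reachable orbits are those of $(p,\bot)$, $(q,a)$, and $(r,a)$ with $a\in D$. On the corresponding three values of an invariant function, $M$ acts as
\[
\begin{pmatrix}m&m&0\\0&0&m-1\\0&0&0\end{pmatrix}.
\]
The entries depend on $D$, but the size of the matrix does not. Starting from $v_F=(0,0,1)^{\mathsf T}$, we count $m^{n-1}(m-1)$ accepting $D$-runs of each length $n\ge2$.
\end{example}

From now on $B$ is unambiguous. Call a run of $A$ \emph{bad} if it is accepting and its label is not in $L(B)$. The inclusion $L(A)\subseteq L(B)$ holds exactly when there is no bad run.

\begin{lemma}\label{lem:bad}
For every finite $D\subseteq\A$, the number of bad $D$-runs of length $n$ is
\[\runs AD(n)-\runs{A\times B}D(n).\]
\end{lemma}

\begin{proof}
Let $w\in L(B)$ have all its data values in $D$. Its accepting run in $B$ is a $D$-run. Indeed, if this run stored some $b\in\A\setminus D$, then swapping $b$ with a value outside $D$ and absent from the run would give a second accepting run with label $w$. Hence an accepting $D$-run of $A$ extends to exactly one accepting $D$-run of $A\times B$ if its label is in $L(B)$, and to none if it is bad.
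\end{proof}

\begin{lemma}\label{lem:test}
Let $N=N_A+N_{A\times B}$, and let $D\subseteq\A$ have $(d_A+1)\cdot N$ elements, where $d_A$ is the number of registers of $A$. Then $L(A)\subseteq L(B)$ if, and only if,
\begin{equation}\label{eq:test}
\runs AD(n)=\runs{A\times B}D(n)\qquad\text{for all }n<N.
\end{equation}
\end{lemma}

\begin{proof}
If there is no bad run, then \eqref{eq:test} holds by Lemma~\ref{lem:bad}. Conversely, take a bad run, and let $E$ be the finite set of its data values. By Lemma~\ref{lem:bad}, the sequences $\runs AE$ and $\runs{A\times B}E$ differ. By Lemmas~\ref{lem:crec} and~\ref{lem:order}, they differ at some $n<N$, so there is a bad run of length $n<N$. This run starts with empty registers, and thus contains at most $(d_A+1)\cdot n\le|D|$ data values. Some permutation of $\A$ turns it into a $D$-run, which is still bad. By Lemma~\ref{lem:bad}, \eqref{eq:test} fails.
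\end{proof}

In particular, an unambiguous automaton with $\ell$ locations and $d$ registers is universal as soon as it accepts all words of length at most $\ell\cdot(d+1)!$.

\section{Complexity of the inclusion problem}
\label{sec:complexity}

It remains to evaluate \eqref{eq:test}, which only involves counting paths in two finite graphs. We use the following standard fact for the space bounds. The time bounds, which already imply \cite[Theorem~2]{BC21}, do not depend on it.

\begin{fact}[\cite{Ber84,Bor77,Cook85}]\label{fact:space}
Given a square integer matrix $M$ in binary and $n\in\N$ in unary, $M^n$ and $\det M$ can be computed in work space $O(\log^2 t)$, where $t$ is the length of the input.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:inclusion}]
It suffices to treat inclusion. Let $A\times B$ have $\ell$ locations and $d$ registers, and take $N$ and $D$ as in Lemma~\ref{lem:test}. Then $N\le2\ell\cdot(d+1)!$ and $|D|\le(d+1)\cdot N$. For both $A$ and $A\times B$, the map \eqref{eq:M} is a matrix with at most
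\[S=\ell\cdot(|D|+1)^d\]
rows. The numbers $N$, $|D|$, and $S$ are at most exponential in the input size, and polynomial when $d$ is fixed. The entry $(c,c')$ of the matrix is the number of letters $(\sigma,a)\in\Sigma\times D$ with $c\goesto{\sigma,a}c'$, and is found by evaluating the constraints.

By \eqref{eq:count}, each side of \eqref{eq:test} is obtained by fewer than $N$ matrix--vector products, on integers of $O(N\log(2+S\,|\Sigma|\,|D|))$ bits. This takes exponential time, and polynomial time when $d$ is fixed.

For the space bound we do not store the matrices, since any entry can be recomputed in polynomial space when it is needed. Fact~\ref{fact:space}, applied to these inputs of exponential length, gives every bit of their $n$-th powers in polynomial space. The sums in \eqref{eq:count} and the comparison in \eqref{eq:test} take space logarithmic in the length of their operands, which is again polynomial.
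\end{proof}

\section{Further remarks and conclusions}
\label{sec:conclusions}

The \cc{PSPACE} bound cannot be improved, since hardness is known already for deterministic automata (cf.~\cite{DL09,BFKM24}). In the present model the reduction is immediate. Encode the configurations of a deterministic polynomial-space machine on a given input by $d$ bits, with the initial one encoded by $0^d$ and halting ones being their own successors. Let polynomial-size formulas $\beta_1,\dots,\beta_d$ give the bits of the successor, and let $\gamma$ express acceptance. Read bit $i$ as $x_i\ne\bot$. Take one letter, one location, both initial and final, and one rule with constraint
\[
\lnot\gamma\land\bigwedge_{i=1}^d\bigl((\beta_i\land x_i'=y)\lor(\lnot\beta_i\land x_i'=\bot)\bigr).
\]
This automaton is deterministic, and it is universal exactly when the machine does not accept. The three problems of Theorem~\ref{thm:inclusion} are therefore \cc{PSPACE}-complete.

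Our counts are related to those of \cite{BC21} by a change of basis. If $G(n,k)$ is the number of orbits of accepting runs of length $n$ with $k$ distinct data values, and $|D|=m$, then
\[
\runs AD(n)=\sum_k G(n,k)\cdot m(m-1)\cdots(m-k+1).
\]
This is the transform that turns the Stirling numbers of the second kind into the powers $m^n$. The recurrence for $G$ couples different values of $k$, whereas each value of $m$ has a recurrence of its own. This explains why one dimension suffices.

Finally, the method relies on finite sets of data values having many symmetries. It does not apply to $(\Q,<)$, whose finite subsets are rigid, and there the results of \cite{BFKM24} remain more general than ours.

\appendix

\section{Complexity of the zeroness problem}
\label{app:zeroness}

This appendix proves Theorem~\ref{thm:zeroness} and is not used elsewhere. In vector form, the systems of \cite{BC21} with coefficients in $\Q[k]$ define a sequence $f=(f_1,\dots,f_m):\N^2\to\Q^m$ by
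\begin{equation}\label{eq:linrec}
f(n+1,k+1)=P_0(k)f(n,k)+P_1(k)f(n+1,k)+P_2(k)f(n,k+1)\qquad(n,k\ge0),
\end{equation}
where $P_0,P_1,P_2\in\Q[k]^{m\times m}$. The boundary is given by $f(0,0)$ and two vectors $v,w\in\Q^m$, with $f(n,0)=v$ and $f(0,k)=w$ for $n,k\ge1$.

\decision{Zeroness problem}
{The matrices $P_0,P_1,P_2$ and the vectors $f(0,0),v,w$.}
{Is $f_1$ identically zero?}

\noindent
Polynomials are given as lists of coefficients in binary, and $s\ge\max(m,2)$ is the size of the input. We follow the plan of \cite{BC21}: find a relation that involves $f_1$ alone, bound the roots of its leading coefficient, and inspect a finite rectangle. The difference is that we take generating functions in $n$. The relation then comes from the usual linear dependence argument for P-recursive sequences \cite{Sta80}, over a commutative field.

\begin{lemma}\label{lem:columns}
There is an absolute constant $c\in\N$ such that, for $K=2^{s^c}$, if $f_1(n,k)=0$ for all $n\in\N$ and $k\le K$, then $f_1=0$.
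\end{lemma}

\begin{proof}
Let $F_k=\sum_n f(n,k)x^n\in\Q[[x]]^m$. For $k\ge1$, multiplying \eqref{eq:linrec} by $x^{n+1}$ and summing over $n$ gives
\[
(I-xP_2(k))F_{k+1}=(xP_0(k)+P_1(k))F_k+(I-P_1(k))w.
\]
Multiply by a common denominator $\lambda\ge1$ of polynomial bit length, and write the result as $UF_{k+1}=WF_k+z$, where $U,W,z$ have entries in $\Z[k,x]$. Put
\[
\delta=\det U,\qquad
T=\begin{pmatrix}\operatorname{adj}(U)W&\operatorname{adj}(U)z\\0&\delta\end{pmatrix},\qquad
H_k=\delta(1,x)\cdots\delta(k-1,x)\begin{pmatrix}F_k\\1\end{pmatrix}.
\]
Then $H_{k+1}=T(k,x)H_k$ for all $k\ge1$. Let $h_k$ be the first entry of $H_k$. Since $\delta(k,0)=\lambda^m\ne0$ and $\Q[[x]]$ has no zero divisors, $h_k=0$ holds exactly when $f_1(n,k)=0$ for all $n$.

Let $t_j\in\Z[k,x]^{m+1}$ be the first row of $T(k+j-1,x)\cdots T(k,x)$, with $t_0=(1,0,\dots,0)$. Thus $h_{k+j}=t_j(k,x)H_k$. Let $r$ be least such that $t_0,\dots,t_r$ are linearly dependent over $\Q(k,x)$, so that $1\le r\le m+1$. Apply Cramer's rule on $r$ columns where $t_0,\dots,t_{r-1}$ are independent. This gives $\sum_{j\le r}p_jt_j=0$, where $p_r\ne0$ and each $p_j\in\Z[k,x]$ is, up to sign, an $r\times r$ minor of the matrix with rows $t_0,\dots,t_r$. Consequently,
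\begin{equation}\label{eq:relation}
p_0(k,x)h_k+\dots+p_r(k,x)h_{k+r}=0\qquad\text{for all integers }k\ge1.
\end{equation}

Write $\norm p$ for the sum of the absolute values of the coefficients of $p$. This norm is subadditive and submultiplicative, and $\norm{p(k+j,x)}\le(j+1)^{\deg p}\norm p$ for $j\in\N$. The entries of $U,W,z$ have degree polynomial in $s$ and norm exponential in $s$. From them we built $T$, then the $t_j$, then $p_r$. At each of these three stages, a new polynomial is a signed sum of at most $(m+1)^{m+1}$ products of at most $m+1$ polynomials of the previous stage, with $k$ shifted by at most $m$. Degrees therefore stay polynomial and norms exponential, and $\norm{p_r}+r\le K$ for a suitable constant $c$.

Some power of $x$ has a nonzero coefficient $q\in\Z[k]$ in $p_r$. A positive integer root of $q$ divides the lowest nonzero coefficient of $q$, and so is at most $\norm{p_r}$. Hence $p_r(k,x)\ne0$ whenever $k+r>K$. By \eqref{eq:relation} and induction, $h_1=\dots=h_K=0$ implies $h_k=0$ for all $k\ge1$.
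\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeroness}]
Take $K$ from Lemma~\ref{lem:columns} and let $z_n=(f(n,0),\dots,f(n,K))\in\Q^{m(K+1)}$. For $n\ge1$ we have $f(n+1,0)=f(n,0)$, and \eqref{eq:linrec} successively expresses $f(n+1,1),\dots,f(n+1,K)$ as linear functions of $z_n$, with coefficients independent of $n$. Thus $n\mapsto f_1(n+1,k)$ is C-recursive of order $\le m(K+1)$ for each $k\le K$. By Lemma~\ref{lem:crec}, applied to this sequence and the zero sequence, and by Lemma~\ref{lem:columns}, we have $f_1=0$ if, and only if, $f_1$ vanishes on the rectangle
\[\{0,\dots,m(K+1)\}\times\{0,\dots,K\}.\]

The values of $f$ on this rectangle solve the linear system formed by \eqref{eq:linrec} and the boundary conditions. When the unknowns are ordered by $n+k$, this system is triangular with unit diagonal. It has exponential size, and each of its coefficients is computable in polynomial time, so it can be solved in exponential time. Moreover, after clearing denominators, Cramer's rule shows that an unknown is zero exactly when an integer determinant of exponential size is zero. By Fact~\ref{fact:space}, recomputing entries on demand, this can be tested in polynomial space for each point of the rectangle in turn.
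\end{proof}

\end{document}
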